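\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\Ksn}{\mathcal{K}_{(s)}^n}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lambda^\star}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ovol}{\overline{\mathrm{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[Covering minima and the successive minima of the polar]
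{Sharp bounds for the covering minima of a convex body by the
successive minima of its polar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the covering radius of an origin-symmetric convex body is
at most half the sum of the reciprocal successive minima of its polar
body, with equality only for coordinate cross-polytopes. Corresponding
bounds hold for all covering minima and for non-symmetric bodies. We
also extend the planar volume inequality of Henk and Xue to every
dimension.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Kn$ for the family of compact convex subsets of $\R^n$ with
interior points, and $\Ksn$ for those with $K=-K$. For $K\in\Kn$ let
$h_K(y)=\max_{x\in K}\ip{x}{y}$ be the support function,
$K^\star=\{y: h_K(y)\le 1\}$ the polar and $\cs(K)=\frac12(K-K)$ the
central symmetral. If $0$ is an interior point of $K$, then
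$\|\cdot\|_K$ is the gauge function of $K$, and the $i$th successive
minimum $\lambda_i(K)$ is the least $\lambda$ for which there are $i$
linearly independent $z\in\Z^n$ with $\|z\|_K\le\lambda$. We put
\[
  \ls_i(K)=\lambda_i(\cs(K)^\star),\qquad 1\le i\le n .
\]
Thus $2\ls_1(K)$ is the lattice width of $K$, and
$\ls_i(K)=\lambda_i(K^\star)$ for $K\in\Ksn$.

The numbers $\ls_i(K)$ measure how thick $K$ is in $n$ independent
lattice directions. The question of what this says about the volume of
$K$ goes back to Mahler \cite{Mah74} and Makai Jr.~\cite{Mak78}, and it
was taken up by Henk and Xue \cite{HX19}. Their conjectures were
recently settled. The preprint \cite{OAI26} proves Mahler's inequality
\begin{equation}\label{eq:mahler}
  \vol(K)\vol(K^\star)\ge\frac{4^n}{n!},\qquad K\in\Ksn,
\end{equation}
with equality exactly for linear images of Hanner polytopes. From it,
Lian and Xue \cite[Theorem 1.1]{LX26} derived
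\begin{equation}\label{eq:makai}
  \vol(K)\vol(\cs(K)^\star)\ge 2^n\,\frac{n+1}{n!},\qquad K\in\Kn .
\end{equation}
Minkowski's second theorem then gives \cite[Corollary 3.1]{LX26}
\begin{equation}\label{eq:product}
  n!\vol(K)\ge
  \begin{cases}
    2^n\,\ls_1(K)\cdots\ls_n(K), & K\in\Ksn,\\
    (n+1)\,\ls_1(K)\cdots\ls_n(K), & K\in\Kn .
  \end{cases}
\end{equation}

Our main subject is the inhomogeneous form of the question, in which the
volume is replaced by the covering radius
\[
  \mu(K)=\min\{t>0: tK+\Z^n=\R^n\}.
\]
A \emph{lattice projection of rank $j$} is a linear map
$\pi:\R^n\to\R^j$ with $\pi\Z^n=\Z^j$. The $j$th covering minimum
$\mu_j(K)$ of Kannan and Lov\'asz \cite{KL88} is the maximum of
$\mu(\pi K)$ over these maps, so $\mu_n=\mu$.

Two kinds of upper bounds are classical. Jarn\'{\i}k's inequality
(see \cite[\S 13]{GrL87}) uses all the minima of $K$ itself:
\begin{equation}\label{eq:jarnik}
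  \mu(K)\le\frac12\sum_{i=1}^n\lambda_i(K),\qquad K\in\Ksn .
\end{equation}
Flatness theorems use only the first minimum of the polar. After a long
series of improvements, for which we refer to \cite{RR23,WX26}, Wang and
Xue \cite[Theorem 1.1]{WX26} proved
\begin{equation}\label{eq:flat}
  \mu(K)\le\frac{n}{2\ls_1(K)}\quad(K\in\Ksn),\qquad
  \mu(K)\le\frac{n}{(n+1)^{1/n}\,\ls_1(K)}\quad(K\in\Kn).
\end{equation}
The following theorem is related to \eqref{eq:flat} as Minkowski's
second theorem is to his first.

\begin{theo}\label{thm:main}
Let $K\in\Kn$ and $1\le j\le n$.
\begin{enumerate}
\item[i)] If $K\in\Ksn$, then
\begin{equation}\label{eq:main}
  \mu_j(K)\le\frac12\sum_{i=1}^j\frac1{\lambda_i(K^\star)} .
\end{equation}
For any $0<a_1\le\dots\le a_n$ the cross-polytope
$\conv\{\pm a_1e_1,\dots,\pm a_ne_n\}$ has polar minima
$a_1,\dots,a_n$ and attains equality for every $j$. For $j=n$, equality
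holds only for unimodular images of these cross-polytopes.
\item[ii)] In general,
\[
  \mu_j(K)\le\frac1{(j+1)^{1/j}}\sum_{i=1}^j\frac1{\ls_i(K)} .
\]
\end{enumerate}
\end{theo}

So for symmetric bodies we obtain the exact maximum of each covering
minimum for every prescribed sequence of polar minima. Since
$\lambda_i(K)\lambda_{n+1-i}(K^\star)\ge1$ (see \cite[\S 23]{GrL87}),
inequality \eqref{eq:main} contains Jarn\'{\i}k's inequality as well as
the symmetric case of \eqref{eq:flat}. The equality statement shows that
a centrally symmetric body of lattice width $n$ without interior lattice
points is, up to translations and unimodular maps, the cross-polytope
$\frac n2\conv\{\pm e_1,\dots,\pm e_n\}$. In ii) the factor in front of
the sum tends to $1$, and this limit is optimal by the simplices of
Mayrhofer, Schade and Weltge \cite{MSW22}.

We return to the volume. Henk and Xue expected that the second bound in
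\eqref{eq:product} can be improved when the minima are not all equal,
and they proved the optimal improvement in the plane
\cite[Theorem 1.1]{HX19}. Their inequality is the case $n=2$ of our
second result.

\begin{theo}\label{thm:volume}
Let $n\ge2$, $K\in\Kn$ and $\ls_i=\ls_i(K)$. Then
\[
  \vol(K)\ge\frac{n+1}{n!}\prod_{i=1}^n\ls_i
  +\frac{n-1}{n!}\,\big(\ls_n-\ls_{n-1}\big)\prod_{i=1}^{n-1}\ls_i .
\]
For all $0<a\le b$ there is a simplex with
$\ls_1=\dots=\ls_{n-1}=a$ and $\ls_n=b$ attaining equality.
\end{theo}

We do not determine the least volume when the first $n-1$ minima are not
all equal.

Theorem \ref{thm:main} rests on a bound for the covering radius by
volumes of projections. Let $v_d(K)$ be the infimum of
$d!\vol_d(\pi K)$ over all lattice projections $\pi$ of rank $d$.

\begin{theo}\label{thm:slopes}
Let $K\in\Kn$, and let $s_1,\dots,s_n>0$ satisfy
$s_1\cdots s_d\le v_d(K)$ for $1\le d\le n$. Then
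\[
  \mu(K)\le\frac1{s_1}+\dots+\frac1{s_n}.
\]
\end{theo}

The closest earlier result is \cite[Theorem 1.2]{WX26}, which reads
$\mu(K)\le g_1+\sum_{d=1}^ng_d$ with $g_d=\max_{k\ge d}v_k(K)^{-1/k}$.
It follows from Theorem \ref{thm:slopes} with $s_d=1/g_d$. Combined with
\eqref{eq:product}, that estimate involves the geometric means
$(\ls_1\cdots\ls_d)^{1/d}$ in place of $\ls_d$, and therefore it does not
yield \eqref{eq:main}. Wang and Xue also mention a related proof by Song
and Zhang, which we have not seen.

For $K\in\Ksn$, Theorem \ref{thm:slopes} also gives the upper bound on
the volume
\begin{equation}\label{eq:upper}
  n!\vol(K)\Big(\mu(K)-\sum_{i=1}^{n-1}\frac1{2\lambda_i(K^\star)}\Big)
  \le 2^{n-1}\prod_{i=1}^{n-1}\lambda_i(K^\star),
\end{equation}
which is again an equality for the cross-polytopes above. Its planar
case is due to Averkov and Wagner \cite{AW12}.

Theorems \ref{thm:main} and \ref{thm:volume} and inequality
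\eqref{eq:upper} use \eqref{eq:mahler}--\eqref{eq:product}, that is, the
preprints \cite{OAI26,LX26}. Theorem \ref{thm:slopes} does not depend on
them. Its proof produces lattice points from Laurent polynomials with an
isolated singularity. The singular locus is cut down in steps, as in the
method of Angehrn and Siu \cite{AS95}, and the contributions of the
earlier steps are retained, as in \cite{Hel97} and \cite{WX26}. The
latter paper adapts a variational method from OpenAI's work on Fujita's
conjecture. We use instead the basis type divisors of Fujita and Odaka
\cite{FO18}, bases adapted to two filtrations as in \cite{AZ22}, and the
sum of filtrations of Xu and Zhuang \cite{XZ21}. The point which makes
the bound sharp is that all steps are estimated at once, against a single
valuation with the weights $1/s_1,\dots,1/s_n$.

Section \ref{sec:volume} contains the short proof of Theorem
\ref{thm:volume}. Section \ref{sec:order} provides the local tools for
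Theorem \ref{thm:slopes}, which is proved in Section \ref{sec:slopes}.
Theorem \ref{thm:main}, with its equality case, and \eqref{eq:upper}
follow in Section \ref{sec:main}. Our general references are
\cite{Gr07,GrL87} for convex bodies and lattices, and \cite{KM98,Laz04}
for singularities.

\section{Proof of Theorem \ref{thm:volume}}\label{sec:volume}

We start with the function from Minkowski's proof of his second theorem.
Let $B\in\Ksn$ and $\lambda_i=\lambda_i(B)$. Choose linearly independent
$z_i\in\Z^n$ with $\|z_i\|_B=\lambda_i$, and put
$L_k=\lin\{z_1,\dots,z_k\}$ and $\Lambda_k=\Z^n\cap L_k$. For a compact
subset $A$ of a translate of $L_k$, let $\ovol_k(A)$ be the $k$-volume of
its image modulo $\Lambda_k$. Set
\[
  f_B(t)=\ovol_n\big(\tfrac t2B\big)\le1 .
\]
If $t\le\lambda_{k+1}$, interior points of $\frac t2B$ which are
congruent modulo $\Z^n$ are congruent modulo $\Lambda_k$. With
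$A_y=\frac12B\cap(y+L_k)$ we therefore have, for $1\le k<n$,
\begin{equation}\label{eq:fibres}
  f_B(t)=t^{n-k}\int_{L_k^\perp}\ovol_k(tA_y)\,dy,
  \qquad 0<t\le\lambda_{k+1}.
\end{equation}
The integrand is non-decreasing in $t$, because $t'A_y$ contains a
translate of $tA_y$ for $t'\ge t$. Hence
\begin{equation}\label{eq:step}
  f_B(\lambda_{k+1})\ge(\lambda_{k+1}/\lambda_k)^{n-k}f_B(\lambda_k).
\end{equation}
Since $f_B(\lambda_1)=2^{-n}\lambda_1^n\vol(B)$, it follows that
\begin{equation}\label{eq:mink}
  f_B(\lambda_k)\ge2^{-n}\lambda_1\cdots\lambda_k\,\lambda_k^{n-k}\vol(B),
  \qquad1\le k\le n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Let $B=\cs(K)^\star$, $a=\ls_{n-1}$, $b=\ls_n$ and
$P=\ls_1\cdots\ls_{n-1}$. After a unimodular transformation,
$L_{n-1}=\{y:y_n=0\}$. Let $K'$ be the orthogonal projection of $K$ onto
this hyperplane. Then $B'=B\cap L_{n-1}$ equals $\cs(K')^\star$, and its
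successive minima are $\ls_1,\dots,\ls_{n-1}$. Put
\[
  g_t(u)=\ovol_{n-1}\big(\tfrac t2B\cap\{y_n=u\}\big),
\]
so that $f_B(t)=\int g_t(u)\,du$ for $t\le b$, and $g_a(0)=f_{B'}(a)$.

Let $\ell=h_B(e_n)$, choose $p\in B$ with $p_n=\ell$, and put
$c=(b-a)\ell/2$. From
$\frac b2B\supseteq\frac a2B+\frac{b-a}2[-p,p]$ we get
$g_b(u)\ge g_a(0)$ for $|u|\le c$, and $g_b(\pm(c+u))\ge g_a(\pm u)$ for
$u\ge0$. Integration gives
\begin{equation}\label{eq:twoterms}
  1\ge f_B(b)\ge f_B(a)+(b-a)\,\ell\,f_{B'}(a).
\end{equation}
By \eqref{eq:mink} and \eqref{eq:makai}, in dimensions $n$ and $n-1$,
\[
  f_B(a)\ge\frac{(n+1)\,aP}{n!\vol(K)},\qquad
  f_{B'}(a)\ge\frac{nP}{(n-1)!\vol_{n-1}(K')} .
\]
As $\ell=\|e_n\|_{\cs(K)}$, the body $K$ has a chord of length $2/\ell$
parallel to $e_n$. The length of the chords in this direction is a
concave function on $K'$, and so
$\vol(K)\ge\frac2{n\ell}\vol_{n-1}(K')$. Thus
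$\ell f_{B'}(a)\ge2nP/(n!\vol(K))$, and \eqref{eq:twoterms} becomes
\[
  n!\vol(K)\ge P\big((n+1)a+2n(b-a)\big)=P\big((n+1)b+(n-1)(b-a)\big).
\]

For the last assertion let $\one=(1,\dots,1)$ and
\[
  K=\conv\{ae_1,\dots,ae_{n-1},(2b-a)e_n,-a\one\}.
\]
For $z\in\Z^n\setminus\{0\}$, one of the integers
$z_1,\dots,z_n,-\sum_iz_i$ is positive and one is negative. Hence
$h_{\cs(K)}(z)\ge a$, and $h_{\cs(K)}(z)\ge b$ if $z_n\ne0$. The unit
vectors attain these bounds, so the minima are $a,\dots,a,b$. Finally,
$n!\vol(K)=a^{n-1}(2nb-(n-1)a)$, which is the value of the bound.
\end{proof}

\section{Order functions}\label{sec:order}

Let $T=(\CC^*)^n$, with neutral element $\one$. Let $\OO$ be its
algebraic local ring at $\one$ and $\fm$ the maximal ideal. A
\emph{product} is a formal expression $D=\prod_jf_j^{c_j}$ with finitely
many $f_j\in\OO\setminus\{0\}$ and $c_j\in\Q_{\ge0}$. It is \emph{klt} at
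a point if $\prod_j|f_j|^{-2c_j}$ is integrable near that point. For a
function $\nu$ on $\OO$ we abbreviate $\nu(D)=\sum_jc_j\nu(f_j)$.

A \emph{divisor over $T$} is a prime divisor $E$ on a smooth variety with
a proper birational morphism to $T$. Its \emph{centre} is its image in
$T$, and $A(E)$ is $1$ plus the order of the Jacobian along $E$. Recall
that $D$ is klt at $p$ if and only if $\ord_E(D)<A(E)$ for all $E$ whose
centre contains $p$. A product of Laurent polynomials is \emph{lc} if
$\ord_E(D)\le A(E)$ for all $E$; then $D^{1-\delta}$ is klt at every
point of $T$ for rational $\delta\in(0,1)$. Both properties can be tested
on a single log resolution (see \cite[\S 2.3]{KM98} and
\cite[\S 9.3]{Laz04}).

The first lemma is a special case of the summation formula for multiplier
ideals, which goes back to Musta\c{t}\u{a} \cite{Mus02}.

\begin{lemma}\label{lem:split}
Let $g,h,g+h\in\OO\setminus\{0\}$. If $(g+h)^cD$ is klt at $\one$, then
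so is $D_\theta=g^{\theta c}h^{(1-\theta)c}D$ for some rational
$\theta\in[0,1]$.
\end{lemma}

\begin{proof}
Take a log resolution of $g$, $h$ and $D$ near $\one$ on which $g/h$ is a
morphism to $\mathbb P^1$. Consider the components $E$ of the resulting
normal crossing divisor which meet the fibre over $\one$. By assumption,
\[
  c\min\{\ord_Eg,\ord_Eh\}+\ord_E(D)<A(E).
\]
Call $E$ bad for $\theta$ if $\ord_E(D_\theta)\ge A(E)$. A bad $E$ has
$\ord_Eg\ne\ord_Eh$, so $g/h$ maps it to $0$ or to $\infty$. The set of
$\theta\in[0,1]$ with a bad divisor over $0$ is empty or an interval
$[\theta_0,1]$ with rational $\theta_0>0$. The set of $\theta$ with a bad
divisor over $\infty$ is empty or an interval $[0,\theta_\infty]$ with
$\theta_\infty<1$.

If the lemma fails, these two sets cover $[0,1]$, and $\theta_0$ lies in
both. Then the union of the bad divisors for $\theta_0$ is disconnected
near the fibre over $\one$. As $D_{\theta_0}$ is effective, this
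contradicts the connectedness theorem of Koll\'ar and Shokurov
\cite[Theorem 5.48]{KM98}, which says that this union is connected near
every fibre.
\end{proof}

An \emph{order function} is a map
$\nu:\OO\to\frac1q\Z_{\ge0}\cup\{\infty\}$, for some integer $q\ge1$, such
that all the sets $I_\nu(u)=\{f:\nu(f)\ge u\}$ are ideals. We put
$\fp_\nu=\{f:\nu(f)>0\}$. A real number $A$ is a \emph{level} of $\nu$ if
\[
  \nu(D)\le A\quad\text{for every product $D$ which is klt at }\one .
\]
For example, if the centre of $E$ contains $\one$, then $\ord_E$ is an
order function with level $A(E)$, and $\fp_{\ord_E}$ is the ideal of the
centre. If $f\notin\fm^k$, then $f^{1/k}$ is klt at $\one$
\cite[Proposition 9.5.13]{Laz04}. So an order function with level $A$
satisfies
\begin{equation}\label{eq:izumi}
  I_\nu(u)\subseteq\fm^k\quad\text{for }u>kA ,
\end{equation}
and in particular it is finite on $\OO\setminus\{0\}$.

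Following \cite{XZ21}, we define the sum $\nu\boxplus\nu'$ of two order
functions by
\[
  I_{\nu\boxplus\nu'}(u)=\sum_{a+b\ge u}I_\nu(a)\cap I_{\nu'}(b),
\]
where $u,a,b\in\frac1q\Z_{\ge0}$ for a common denominator $q$. Directly
from the definition,
\begin{equation}\label{eq:sum}
  \nu\boxplus\nu'\ge\nu+\nu',\qquad
  \fp_{\nu\boxplus\nu'}=\fp_\nu+\fp_{\nu'},\qquad
  I_{\nu\boxplus\nu'}(u)\subseteq\fp_\nu+I_{\nu'}(u).
\end{equation}

\begin{lemma}[cf.~\cite{XZ21}]\label{lem:level}
If $\nu$ and $\nu'$ have levels $A$ and $A'$, then $\nu\boxplus\nu'$ has
level $A+A'$.
\end{lemma}

\begin{proof}
Let $\prod_jf_j^{c_j}$ be klt at $\one$, and let
$f_j\in I_{\nu\boxplus\nu'}(u_j)$. Write $f_j=\sum_kg_{jk}$ with
$\nu(g_{jk})+\nu'(g_{jk})\ge u_j$ and with as few terms as possible, so
that no subsum vanishes. Repeated use of Lemma \ref{lem:split} gives
$c_{jk}\ge0$ with $\sum_kc_{jk}=c_j$ such that
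$D=\prod_{j,k}g_{jk}^{c_{jk}}$ is klt at $\one$. Hence
$\sum_jc_ju_j\le\nu(D)+\nu'(D)\le A+A'$.
\end{proof}

For a non-zero finite-dimensional subspace $V\subset\OO$ let
\[
  S(V,\nu)=\max\Big\{\frac1{\dim V}\sum_{f\in\mathcal B}\nu(f):
  \mathcal B\text{ a basis of }V\Big\}.
\]
A basis is \emph{adapted} to a chain of subspaces if each of them is
spanned by a part of the basis. The maximum is attained by the bases
adapted to the chain $V\cap I_\nu(u)$. Any two chains in $V$ have a common
adapted basis, and so \eqref{eq:sum} implies
\begin{equation}\label{eq:super}
  S(V,\nu\boxplus\nu')\ge S(V,\nu)+S(V,\nu').
\end{equation}

We need a better estimate when one summand is much larger than the other.
Fix positive rationals $s_1,\dots,s_n$ and local coordinates
$\xi_1,\dots,\xi_n\in\fm$. Let $\tau(f)$ be the least weight
$\sum_i\beta_i/s_i$ of a monomial $\xi^\beta$ in the Taylor series of
$f$. Then $\tau$ is a multiple of $\ord_E$ for the exceptional divisor of
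a weighted blow-up, and
\begin{equation}\label{eq:tau}
  \tau\text{ has level }\sum_{i=1}^n\frac1{s_i}.
\end{equation}
Let $\sigma_d(N)$ be the mean of the $N$ smallest among the numbers
$\sum_{i=1}^d\beta_i/s_i$, $\beta\in\Z_{\ge0}^d$, counted with
multiplicity.

\begin{lemma}\label{lem:refine}
Let $\omega$ be an order function, $1\le d\le n$, and let $V\subset\OO$
be a subspace of dimension $N$. Suppose that for some $u_0$ we have
$\omega<u_0$ on $V\setminus\{0\}$ and $\omega\ge u_0$ on the ideal
$\fp=(\xi_{d+1},\dots,\xi_n)$. Then, for all large integers $M$,
\[
  S(V,(M\omega)\boxplus\tau)\ge M\,S(V,\omega)+\sigma_d(N).
\]
\end{lemma}

\begin{proof}
Let $\omega$ have denominator $q$. For $u\in\frac1q\Z_{\ge0}$ write
$F^u=I_\omega(u)$ and $F^{u+}=I_\omega(u+\frac1q)$. We filter
$F^u/F^{u+}$ by the images of $F^u\cap I_\tau(b)$, $b\ge0$. By Krull's
intersection theorem these images have intersection zero. For each $u$
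choose elements of $V\cap F^u$ whose classes form a basis of the image of
$V\cap F^u$ in $F^u/F^{u+}$, adapted to this filtration. Together they
form a basis $\mathcal B$ of $V$ adapted to $\omega$.

For $f\in\mathcal B$ with $\omega(f)=u$, let $b(f)$ be the largest $b$
such that
\[
  f\in\big(F^u\cap I_\tau(b)\big)+F^{u+}.
\]
If $M\ge q\,b(f)$, then $((M\omega)\boxplus\tau)(f)\ge Mu+b(f)$. It
remains to show that the mean of the numbers $b(f)$ is at least
$\sigma_d(N)$.

Fix $b$. The elements $f\in\mathcal B$ with $\omega(f)=u$ and $b(f)<b$
are linearly independent in
\[
  F^u\big/\big((F^u\cap I_\tau(b))+F^{u+}\big)
  \cong\big(F^u+I_\tau(b)\big)\big/\big(F^{u+}+I_\tau(b)\big).
\]
Summing over $u<u_0$ and using $\fp\subseteq I_\omega(u_0)$, we find
\[
  \#\{f\in\mathcal B:b(f)<b\}\le\dim\OO/(\fp+I_\tau(b))
  =\#\Big\{\beta\in\Z_{\ge0}^d:\sum_{i=1}^d\frac{\beta_i}{s_i}<b\Big\}.
\]
Hence, for every $k$, the $k$th smallest of the $b(f)$ is at least the
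$k$th smallest of these weights.
\end{proof}

\section{Proof of Theorem \ref{thm:slopes}}\label{sec:slopes}

We may assume that $0$ is an interior point of $K$. Decreasing the $s_i$
preserves the hypothesis, so we may also assume that they are rational.
Fix $\varepsilon>0$. A point $x\in\Z^n$ corresponds to the monomial $z^x$
on $T$. For a finite set $X\subset\Z^n$ let $V(X)$ be the span of its
monomials, and let $m(X)$ be the mean of $\|x\|_K$ over $X$. The
hypothesis on the projections of $K$ enters only through the next lemma.

\begin{lemma}\label{lem:sets}
For every subtorus $Z\subseteq T$ of dimension $d\ge1$ there is a finite
set $X\subset\Z^n$ with $|X|\ge2$ such that no non-zero element of $V(X)$
vanishes on $Z$, and
\[
  m(X)\le(1+\varepsilon)\,\sigma_d(|X|).
\]
\end{lemma}

\begin{proof}
Restriction of monomials to $Z$ defines a lattice projection $\pi$ of
rank $d$. There is a constant $C$ such that each $y\in\Z^d$ has a
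preimage $x\in\Z^n$ with $\|x\|_K\le\|y\|_{\pi K}+C$. Let $X$ consist of
one such preimage for each $y\in R\,\pi K\cap\Z^d$. The monomials of $X$
restrict to distinct characters of $Z$, which are linearly independent.
As $R\to\infty$,
\[
  |X|=(1+o(1))R^d\vol_d(\pi K),\qquad
  m(X)\le(1+o(1))\frac d{d+1}R .
\]
The number of $\beta\in\Z_{\ge0}^d$ of weight at most $b$ is asymptotic
to $s_1\cdots s_d\,b^d/d!$. Therefore
\[
  \sigma_d(|X|)=(1+o(1))\frac d{d+1}
  \Big(\frac{d!\,|X|}{s_1\cdots s_d}\Big)^{1/d}
  \ge(1+o(1))\frac d{d+1}R,
\]
and any sufficiently large $R$ will do.
\end{proof}

A \emph{system} is a finite list of pairs $(X_l,t_l)$, where
$X_l\subset\Z^n$ is finite and non-empty and $t_l\in\Q_{\ge0}$. Its
\emph{basis products} are the products
\[
  D=\prod_l\prod_{f\in\mathcal B_l}f^{\,t_l/|X_l|},\qquad
  \mathcal B_l\text{ a basis of }V(X_l).
\]
The largest value of $\nu(D)$ among them is
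$S(\nu)=\sum_lt_lS(V(X_l),\nu)$. We use this notation also for
$\nu=\ord_E$, where $E$ is any divisor over $T$.

The system is \emph{admissible} if all its basis products are lc. In that
case, looking at $D^{1-\delta}$ and letting $\delta\to0$, we get
\begin{equation}\label{eq:adm}
  S(\nu)\le A\quad\text{for every order function $\nu$ with level }A .
\end{equation}
For an admissible system we call a divisor $E$ \emph{tight} if
$S(\ord_E)=A(E)$, and we call an order function $\nu$ \emph{tight} if
$S(\nu)$ is a level of $\nu$. Positive integer multiples of tight order
functions are tight. By Lemma \ref{lem:level}, \eqref{eq:super} and
\eqref{eq:adm}, the $\boxplus$-sum of two tight order functions is tight.

\begin{lemma}\label{lem:torus}
Consider an admissible system which has a tight divisor. Let $\mathcal Y$
be the set of those centres of tight divisors which contain $\one$, and
let $\fz$ be the intersection of their Zariski tangent spaces at $\one$.
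Then $\fz$ is the Lie algebra of a subtorus $Z$ which lies in every
$Y\in\mathcal Y$. Moreover, there is a tight order function $\nu$ with
integer values such that $\fp_\nu$ is the ideal of $Z$ in $\OO$.
\end{lemma}

\begin{proof}
The spaces $V(X_l)$ are invariant under the translations of $T$. So
translates of tight divisors are tight. In particular
$\mathcal Y\ne\emptyset$, and $y^{-1}Y\in\mathcal Y$ whenever
$y\in Y\in\mathcal Y$. It follows that an invariant vector field from
$\fz$ is tangent to $Y$ at every point of $Y$. Hence it maps the ideal of
$Y$ into itself, and Taylor's formula gives $\exp(\fz)\subseteq Y$. The
Zariski closure $Z$ of $\exp(\fz)$ is a connected algebraic subgroup,
that is, a subtorus. It lies in all $Y\in\mathcal Y$, and so its Lie
algebra is $\fz$.

Choose tight divisors $E_1,\dots,E_k$ with centres in $\mathcal Y$ whose
tangent spaces at $\one$ intersect in $\fz$. Let $\nu$ be the
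$\boxplus$-sum of the $\ord_{E_i}$, with any bracketing. By
\eqref{eq:sum}, $\fp_\nu$ is the sum of the ideals of the centres. It is
contained in the ideal of $Z$, and the differentials of its elements at
$\one$ span the annihilator of $\fz$. Since $Z$ is smooth, the two ideals
coincide.
\end{proof}

\begin{prop}\label{prop:flag}
There are subtori $T=Z_0\supsetneq Z_1\supsetneq\dots\supsetneq
Z_r=\{\one\}$ and an admissible system $(X_l,t_l)_{1\le l\le r}$ such
that for each $l$
\begin{enumerate}
\item[i)] $X_l$ satisfies the conclusion of Lemma \ref{lem:sets} for
$Z_{l-1}$,
\item[ii)] there is a tight order function $\nu_l$ with integer values
for which $\fp_{\nu_l}$ is the ideal $\fp_l$ of $Z_l$ in $\OO$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with the empty system and $Z_0=T$. Suppose that $l\ge0$ pairs
have been chosen, that for $l\ge1$ the subtorus $Z_l$ is the one which
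Lemma \ref{lem:torus} attaches to them, and that $\dim Z_l\ge1$. Choose
$X=X_{l+1}$ by Lemma \ref{lem:sets} for $Z_l$.

Let $D$ be a basis product of the present system, and let $D'$ be one of
the single pair $(X,1)$. Then $D\,(D')^t$ is lc if and only if
\begin{equation}\label{eq:ratio}
  t\le\frac{A(E)-\ord_E(D)}{\ord_E(D')}
\end{equation}
for all $E$ on a log resolution with $\ord_E(D')>0$. The choices of bases
are parametrized by an algebraic variety. Resolving the universal family
and using generic smoothness and Noetherian induction, we can divide this
variety into finitely many strata, each of which carries a simultaneous
log resolution. So only finitely many ratios occur in \eqref{eq:ratio}.
They are non-negative rationals, and at least one occurs, because $V(X)$
contains a difference of two monomials. Let $t_{l+1}$ be the smallest.
The enlarged system is admissible, and it has a tight divisor $E$ with
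$S(V(X),\ord_E)>0$. After a translation, the centre of $E$ contains
$\one$.

If the centre of a divisor $E'$ contains $Z_l$, then
$S(V(X),\ord_{E'})=0$ by the choice of $X$. Hence the centre of $E$ does
not contain $Z_l$. All previously tight divisors and order functions
remain tight, since $S$ does not decrease and the new system is
admissible. Consequently the subtorus $Z_{l+1}$ given by Lemma
\ref{lem:torus} lies in $Z_l$ and in the centre of $E$, and so
$Z_{l+1}\subsetneq Z_l$. The process ends after at most $n$ steps.
\end{proof}

We keep this system and put
\[
  \theta=\sum_{l=1}^rt_l\,m(X_l).
\]
As $\varepsilon$ was arbitrary, Theorem \ref{thm:slopes} follows from the
next two propositions.

\begin{prop}\label{prop:cost}
We have $\theta\le(1+\varepsilon)\sum_{i=1}^n1/s_i$.
\end{prop}

\begin{proof}
Let $d_l=\dim Z_l$ and $V_l=V(X_l)$. After a unimodular change of
coordinates, $Z_l=\{z\in T:z_i=1\text{ for }i>d_l\}$ for all $l$. We
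define $\tau$ by means of $\xi_i=z_i-1$. Then
$\fp_l=(\xi_{d_l+1},\dots,\xi_n)$, and
$0=\fp_0\subset\fp_1\subset\dots\subset\fp_r=\fm$.

We claim that there are a tight order function $\omega$ and numbers
$u_0,\dots,u_{r-1}$ such that
\begin{equation}\label{eq:separate}
  \omega<u_l\text{ on }V_{l+1}\setminus\{0\},\qquad
  \omega\ge u_l\text{ on }\fp_l\qquad(0\le l<r).
\end{equation}
Put $\omega_r=\nu_r$. Suppose that $1\le l<r$ and that a tight
$\omega_{l+1}$ has been defined. Since $V_{l+1}\cap\fp_l=0$ and $V_{l+1}$
has finite dimension, Krull's theorem gives
$V_{l+1}\cap(\fp_l+\fm^k)=0$ for large $k$. By \eqref{eq:izumi} there is
an integer $u_l\ge1$ with
\[
  V_{l+1}\cap\big(\fp_l+I_{\omega_{l+1}}(u_l)\big)=0 .
\]
Let $\omega_l=(u_l\nu_l)\boxplus\omega_{l+1}$, which is again tight.
Finally let $\omega=\omega_1$, and let $u_0$ exceed all values of
$\omega$ on $V_1\setminus\{0\}$. For $1\le l<r$, \eqref{eq:sum} yields
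\[
  \omega\ge\omega_l\ge u_l\nu_l\qquad\text{and}\qquad
  I_\omega(u_l)\subseteq\fp_l+I_{\omega_{l+1}}(u_l).
\]
This proves \eqref{eq:separate}.

By \eqref{eq:tau} and Lemma \ref{lem:level}, the order function
$(M\omega)\boxplus\tau$ has level $MS(\omega)+\sum_i1/s_i$. For large
$M$, we apply \eqref{eq:adm} to it, and then Lemma \ref{lem:refine} to
each $V_l$ with $d=d_{l-1}$:
\[
  MS(\omega)+\sum_{i=1}^n\frac1{s_i}\ge S\big((M\omega)\boxplus\tau\big)
  \ge MS(\omega)+\sum_{l=1}^rt_l\,\sigma_{d_{l-1}}(|X_l|).
\]
By Lemma \ref{lem:sets} the last sum is at least
$\theta/(1+\varepsilon)$.
\end{proof}

For the last step we use H\"ormander's $L^2$-estimate in the following
form (see \cite[Chapter 5]{Dem12}). Let $\psi$ be the sum of a
plurisubharmonic function and a smooth strictly plurisubharmonic function
on $T$. Let $\gamma$ be a smooth $\bar\partial$-closed $(0,1)$-form with
compact support on which $e^{-\psi}$ is integrable. Then
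$\gamma=\bar\partial U$ for a function $U$ with
$\int_T|U|^2e^{-\psi}<\infty$, where we integrate with respect to Haar
measure.

\begin{prop}\label{prop:cover}
We have $\mu(K)\le\theta$.
\end{prop}

\begin{proof}
For a Laurent polynomial $f\ne0$ let $\deg f$ be the largest value of
$\|x\|_K$ among its exponents. Choose a basis of each $V(X_l)$ which is
adapted both to $\nu_r$ and to the subspaces $\{\deg\le u\}$. The mean of
$\deg$ over this basis is $m(X_l)$. So the resulting basis product
$D=\prod_jf_j^{c_j}$ satisfies
\[
  \sum_jc_j\deg f_j=\theta\qquad\text{and}\qquad\nu_r(D)=A,
\]
where $A=S(\nu_r)$ is a level of $\nu_r$. Let $\delta>0$ be rational and
so small that $\kappa=\delta(A+1)<1$, and put
\[
  \varphi=(1-\delta)\sum_jc_j\log|f_j|^2
  +\kappa\log\sum_{i=1}^n|z_i-1|^2 .
\]
Since $D$ is lc, $e^{-\varphi}$ is locally integrable on
$T\setminus\{\one\}$.

It is not integrable near $\one$. Indeed, let $g=\sum_iw_i(z_i-1)$ for a
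unit vector $w\in\CC^n$. As $\kappa<1$, the mean of $|g|^{-2\kappa}$ over
all $w$ is a finite multiple of $(\sum_i|z_i-1|^2)^{-\kappa}$. If
$e^{-\varphi}$ were integrable near $\one$, then by Fubini's theorem
$D^{1-\delta}g^\kappa$ would be klt at $\one$ for some $w$. But
$g\in\fm=\fp_{\nu_r}$, and so
$\nu_r(D^{1-\delta}g^\kappa)\ge(1-\delta)A+\kappa>A$, a contradiction.

Now let $\alpha\in\R^n$. With $\rho=(\log|z_1|^2,\dots,\log|z_n|^2)$ set
\[
  \psi=\varphi+\ip{\alpha}{\rho}+\delta\sqrt{1+|\rho|^2}.
\]
The last term is strictly plurisubharmonic. Let $\chi$ be a smooth
function with compact support which equals $1$ near $\one$. Solve
$\bar\partial U=\bar\partial\chi$ with $\int_T|U|^2e^{-\psi}<\infty$.
Then $U$ is holomorphic near $\one$, and $U(\one)=0$ because $e^{-\psi}$
is not integrable there. Thus $F=\chi-U$ is holomorphic on $T$ and
$F(\one)=1$.

Up to constant factors, $|f_j|^2$ is bounded by
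$\exp(\deg f_j\cdot h_K(\rho))$, and $\sum_i|z_i-1|^2$ by $e^{|\rho|}$.
Since $h_K\ge0$, we obtain $\psi\le h_Q(\rho)+O(1)$ for
\[
  Q=\alpha+\theta K+(\kappa+\delta)B_2^n,
\]
where $B_2^n$ is the Euclidean unit ball. Hence
$\int_T|F|^2e^{-h_Q(\rho)}<\infty$. For the Laurent series
$F=\sum_xa_xz^x$, Parseval's identity turns this into
\[
  \sum_{x\in\Z^n}|a_x|^2\int_{\R^n}e^{\ip{x}{\rho}-h_Q(\rho)}\,d\rho<\infty .
\]
The integral diverges if $x\notin Q$, and some $a_x$ is non-zero. So $Q$
contains a lattice point. Letting $\delta\to0$, we see that
$\alpha+\theta K$ contains a lattice point for every $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The equality case requires the structure of the bodies which are extremal
in Minkowski's second theorem. The description goes back to Minkowski
\cite{Mi96}; we prove the form we need.

\begin{lemma}\label{lem:extremal}
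Let $B\in\Ksn$ satisfy $\lambda_1(B)\cdots\lambda_n(B)\vol(B)=2^n$, and
let $\gamma_1<\dots<\gamma_p$ be the distinct values of its minima. Then
there are a decomposition $\R^n=W_1\oplus\dots\oplus W_p$ and symmetric
convex bodies $B_h\subset W_h$ with $B=B_1+\dots+B_p$ such that for each
$h$
\begin{enumerate}
\item[i)] $\dim W_h$ is the multiplicity of $\gamma_h$, and
$U_h=W_1+\dots+W_h$ is spanned by lattice vectors,
\item[ii)] the image of $\frac{\gamma_h}2B_h$ tiles $U_h/U_{h-1}$ under
the image of $\Z^n\cap U_h$, where $U_0=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec:volume} and induction on $p$. If
$p=1$, then $\frac{\lambda_1}2B$ packs and has volume $1$, so it tiles.
Otherwise let $k<n$ be the multiplicity of $\lambda_1$. Since
$f_B\le1$, the assumption forces equality in each step \eqref{eq:step}.
By \eqref{eq:fibres},
\[
  \ovol_k(\lambda_1A_y)=\ovol_k(\lambda_{k+1}A_y)
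\]
for almost all $y$. If $A_y$ is $k$-dimensional, then $\lambda_{k+1}A_y$
contains a relative neighbourhood of a translate of $\lambda_1A_y$. So
this equality is possible only if $\lambda_1A_y$ covers its affine hull
under $\Lambda_k$. On the other hand, $\frac{\lambda_1}2B$ packs.
Therefore, by continuity, $\lambda_1A_y$ has volume $\det\Lambda_k$ for
every interior point $y$ of the projection of $\frac12B$ onto
$L_k^\perp$. In particular, with $B_1=B\cap L_k$, the body
$\frac{\lambda_1}2B_1$ tiles $W_1=L_k$ under $\Lambda_k$.

By the equality case of the Brunn--Minkowski inequality these sections
$A_y$ are translates of $A_0$, and by convexity their centres depend
linearly on $y$. Hence $B=B_1+B'$, where $B'$ lies in a subspace
complementary to $L_k$. For $y=y_1+y'$ in this decomposition,
$\|y\|_B=\max\{\|y_1\|_{B_1},\|y'\|_{B'}\}$.

Every non-zero class in $\Z^n/\Lambda_k$ has a representative $y$ with
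$\|y_1\|_{B_1}\le\lambda_1/2$. As $\|y\|_B\ge\lambda_{k+1}$, this
representative satisfies $\|y\|_B=\|y'\|_{B'}$. It follows that the image
of $B'$ in $\R^n/L_k$ has successive minima
$\lambda_{k+1},\dots,\lambda_n$ with respect to $\Z^n/\Lambda_k$.
Comparing volumes, we see that it is again extremal, and the induction
hypothesis applies.
\end{proof}

Recall that Hanner polytopes are built from symmetric segments by direct
products and free sums.

\begin{lemma}\label{lem:hanner}
A Hanner polytope all of whose facets are centrally symmetric is a
parallelepiped.
\end{lemma}

\begin{proof}
If the polytope is a product, both factors have centrally symmetric
facets, and we use induction. If it is a free sum, each facet is a join
$\conv(F\cup G)$, where $F$ and $G$ have skew affine hulls. Within the
facet, $F$ and $G$ are the faces cut out by two parallel supporting
hyperplanes, so a point reflection of the facet must exchange them. Then
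$F$ and $G$ are parallel as well as skew, and hence they are points. Thus
the polytope is a parallelogram.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and of \eqref{eq:upper}]
Write $\ls_i=\ls_i(K)$, and let $\pi$ be a lattice projection of rank
$d$. Its transpose maps $\Z^d$ injectively into $\Z^n$, and
$h_{\cs(\pi K)}(y)=h_{\cs(K)}(\pi^{\mathsf T}y)$. Hence
$\ls_i(\pi K)\ge\ls_i$ for $i\le d$, and \eqref{eq:product} gives
\begin{equation}\label{eq:vd}
  v_d(K)\ge
  \begin{cases}
    2^d\,\ls_1\cdots\ls_d, & K\in\Ksn,\\
    (d+1)\,\ls_1\cdots\ls_d, & K\in\Kn .
  \end{cases}
\end{equation}
If $K'$ is the image of $K$ under a lattice projection of rank $j$, then
$v_d(K')\ge v_d(K)$ for $d\le j$. In the symmetric case we apply Theorem
\ref{thm:slopes} to $K'$ with $s_i=2\ls_i$. In the general case we take
$s_i=(j+1)^{1/j}\ls_i$, which is allowed because $(j+1)^{d/j}\le d+1$ for
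$d\le j$. This proves both inequalities of the theorem. For $K\in\Ksn$ we
may also apply Theorem \ref{thm:slopes} to $K$ with $s_i=2\ls_i$ for
$i<n$ and $s_n=n!\vol(K)/(s_1\cdots s_{n-1})$. This gives
\eqref{eq:upper}.

The polar of $\conv\{\pm a_1e_1,\dots,\pm a_ne_n\}$ is the box
$\{y:a_i|y_i|\le1\}$, whose minima are $a_1,\dots,a_n$. The projection of
the cross-polytope onto the first $j$ coordinates has the gauge function
$\sum_{i\le j}|x_i|/a_i$. In this gauge the point
$(\frac12,\dots,\frac12)$ has distance $\frac12\sum_{i\le j}1/a_i$ from
$\Z^j$, so equality holds in \eqref{eq:main}.

Conversely, suppose that $K\in\Ksn$ and
$\mu(K)=\frac12\sum_{i=1}^n1/\ls_i$. Then \eqref{eq:upper} says that
$n!\vol(K)\le2^n\ls_1\cdots\ls_n$. With $B=K^\star$, Mahler's inequality
\eqref{eq:mahler} and Minkowski's second theorem yield
\[
  4^n\le n!\vol(K)\vol(B)\le2^n\,\ls_1\cdots\ls_n\vol(B)\le4^n .
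\]
So $B$ is a linear image of a Hanner polytope, and Lemma
\ref{lem:extremal} applies to it. Each $B_h$ tiles $W_h$ under a lattice,
and therefore $B$ tiles $\R^n$ under a lattice. By a theorem of Minkowski
its facets are centrally symmetric (see \cite[\S 32]{Gr07}). By Lemma
\ref{lem:hanner}, $B$ is a parallelepiped. So is each $B_h$, being a
translate of a face of $B$.

By the theorem of Haj\'os \cite{Haj42}, a lattice under which a cube of
edge length $\gamma$ tiles has, after a permutation of the coordinates, a
triangular basis with all diagonal entries equal to $\gamma$. We apply
this to each quotient $U_h/U_{h-1}$. We obtain linear coordinates in
which $B=[-1,1]^n$ and the lattice has a triangular basis with diagonal
$\ls_1,\dots,\ls_n$. In the dual coordinates,
$K=\{x:\sum_i|x_i|\le1\}$, and $\Z^n$ becomes a lattice $\Gamma$ which has
a triangular basis with diagonal $1/\ls_1,\dots,1/\ls_n$.

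Let $x$ be a point at distance $\mu(K)$ from $\Gamma$ in the gauge of
$K$. Using the triangular basis, we can reduce the coordinates of $x$
modulo $\Gamma$ one after another, until $|x_i|\le1/(2\ls_i)$ for all
$i$. Since $\mu(K)=\sum_i1/(2\ls_i)$, every such reduction ends with
$|x_i|=1/(2\ls_i)$ for all $i$. Hence both signs are available at every
step, and $x+\Gamma$ contains all $2^n$ points
$(\pm1/(2\ls_1),\dots,\pm1/(2\ls_n))$. Taking differences, we get
$e_i/\ls_i\in\Gamma$ for all $i$. Their determinant equals $\det\Gamma$,
so these vectors form a basis of $\Gamma$. With respect to this basis,
$K=\conv\{\pm\ls_1e_1,\dots,\pm\ls_ne_n\}$.
\end{proof}

\end{document}
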